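# ON COHOMOLOGY AND RIGIDITY FOR PARALLELIZABLE MANIFOLDS OF FINITE VOLUME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/\Gamma$ be the quotient of a connected complex Lie group by a lattice, which need not be cocompact. We show that all the groups $H^q(X,\mathcal O)$ are Hausdorff, express them by group cohomology, and find the first degree in which they have infinite dimension. We prove that $X$ is rigid iff $H^1(X,\mathcal O)=0$ iff $b_1(X)=0$ and $\Gamma$ does not project onto a non-cocompact lattice in $SL_2(\mathbb C)$.

## 1. Introduction

By a theorem of Wang [20], the compact complex manifolds with trivial tangent bundle are the quotients $X=G/\Gamma$ of complex Lie groups by cocompact lattices. For these manifolds Winkelmann [21] proved

1. that rigidity is equivalent both to $H^1(X,\mathcal O)=0$ and to $b_1(X)=0$;
2. a formula for $\dim H^1(X,\mathcal O)$ when $G$ is linear-algebraic.

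His Albanese torus exists for every lattice, but his results on $H^1(X,\mathcal O)$ and on deformations depend on compactness. (The formula is worded for lattices, but its proof uses cocompactness; compare Example 1.) We treat all lattices in all connected complex Lie groups, and cohomology in all degrees.

Passing to the universal cover, we assume throughout that $G$ is simply-connected. Let $R$ be its radical, $N$ its nilradical and $G=S\ltimes R$ a Levi decomposition. The image $\Lambda$ of $\Gamma$ in $S$ is a lattice. There is a decomposition $S=\prod S_i$ such that the projections $\Lambda_i\subset S_i$ of $\Lambda$ are irreducible lattices. We call them the *factors* of $\Gamma$. A factor is *exceptional* if it is a non-cocompact lattice in $SL_2(\mathbb C)$.

**Theorem 1.** *The space $H^1(X,\mathcal O)$ is finite-dimensional if and only if $\Gamma$ has no exceptional factor. In that case*
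$$\dim H^1(X,\mathcal O)=b_1(\Lambda)+\sum_\chi\dim H^1(\mathfrak g,\mathbb C_\chi),$$
*where $\chi$ runs through the holomorphic characters of $G$ which are real on $\Gamma$.*

The trivial character contributes $\dim G/G'$. For linear-algebraic $G$ the others add up to the term $\dim W$ of [21, Theorem 2]. The following corollary removes compactness from [21, Theorem 1(4)].

**Corollary 1.** *If $R$ is nilpotent and $S$ has no simple factor $SL_2(\mathbb C)$, then the Albanese map $X\to G/G'\Gamma$ induces an isomorphism on $H^1(\cdot,\mathcal O)$.*

Give the complex structures on the smooth manifold $X$ the topology of $C^\infty$ convergence on compact sets, and let $J$ be the given one. We call $X$ *rigid* if for every open $\Omega\Subset X$ and all $J'$ in some neighbourhood of $J$, the inclusion $\Omega\to X$ is homotopic to a holomorphic open embedding $(\Omega,J')\to(X,J)$. For compact $X$ one may take $\Omega=X$. Otherwise the restriction to $\Omega$ is unavoidable (Remark 1).

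**Theorem 2.** *The following conditions are equivalent.*

1. *$X$ is rigid.*
2. *$H^1(X,\mathcal T)=0$.*
3. *$H^1(X,\mathcal O)=0$.*
4. *$b_1(X)=0$ and $\Gamma$ has no exceptional factor.*

We turn to higher degrees. Let $V_\lambda$ be the irreducible holomorphic $S$-module with highest weight $\lambda$. For a holomorphic character $\chi$ of $G$ which is trivial on $N$ and real on $\Gamma\cap R$, define the $\Lambda$-modules
$$E^j_\chi=\overline{H^j(\mathfrak r,\mathbb C_\chi)}\otimes(\chi/\bar\chi).$$
Only finitely many of them are non-zero. The symbol $\widehat\bigoplus_\lambda$ denotes the Fréchet space of families whose norms are $O(e^{-t|\lambda|})$ for every $t$. The norms are specified in Section 2.

**Theorem 3.** *For every $q$ the space $H^q(X,\mathcal O)$ is Hausdorff, and there is a topological isomorphism*
$$H^q(X,\mathcal O)\simeq\bigoplus_{\chi,j}\ \widehat{\bigoplus_\lambda}\ H^{q-j}(\Lambda,V_\lambda\otimes E^j_\chi)\otimes V_\lambda^* .$$

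As the cotangent bundle is trivial, this describes all Dolbeault groups. Finite volume cannot be dropped, since toroidal groups may have non-Hausdorff cohomology [14].

A proper parabolic subgroup $P\subset S_i$ with unipotent radical $U$ is *cuspidal* if $U\cap\Lambda_i$ is cocompact in $U$. Put $\det_P=\det(\mathrm{Ad}|_{\mathfrak u})$. For non-cocompact $\Lambda_i$ let $q(\Lambda_i)$ be the least value of $\dim_{\mathbb C}U$. We say that $\Lambda_i$ is *of CM type* if $\det_P(\Lambda_i\cap P)$ is finite for some maximal cuspidal $P$.

**Theorem 4.** *If $\Gamma$ has no factor of CM type, then $H^q(X,\mathcal O)$ is finite-dimensional for all $q$. Otherwise the least $q$ with $\dim H^q(X,\mathcal O)=\infty$ is the minimum of $q(\Lambda_i)$ over the factors of CM type.*

For cocompact lattices, Dolbeault cohomology was computed by Sakane [19] for nilpotent groups, by Kasuya [12] for solvable groups and by Akhiezer [1] for reductive groups; see also [13] and the monograph [22]. We know of no such computation for non-cocompact lattices.

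Like Akhiezer we use group cohomology and expansion in matrix coefficients. Without compactness this leads to a problem of small divisors, which we solve in Section 5. There we combine the formula of Matsushima and Murakami [17] with Witten's deformation [23]. Weighted $L^2$-spaces for a fixed coefficient module are the subject of Franke's work [6], whereas we need bounds uniform in the module. The classes in Section 6 are Eisenstein series in the manner of Harder [10]. Pseudoconcavity was proved for arithmetic quotients of Hermitian domains by Borel [4]. The deformations in Section 7 extend those of Ghys [8] and Winkelmann.

## 2. Preparations

Inversion identifies $G/\Gamma$ with $\Gamma\backslash G$. From now on $X=\Gamma\backslash G$ and $Y=\Lambda\backslash S$. Fix a maximal compact subgroup $K\subset S$ and put $D=S/K$. Let $\mathfrak h\subset i\mathfrak k$ be the real span of the coroots. The Killing form gives the metric on $D$ and identifies weights with vectors in $\mathfrak h$. Finite-dimensional $S$-modules carry $K$-invariant hermitian metrics.

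A *coefficient module* is a $\Lambda$-module $E=E_0\otimes\psi$, where $E_0$ is a finite-dimensional antiholomorphic $S$-module and $\psi$ is a unitary character of $\Lambda$.

Each discrete group $\Pi$ whose cochains we estimate has a resolution by finitely generated free modules [5], [7], and we fix one. Thus $C^q(\Pi,W)=W^{m_q}$, and the coboundary $\delta$ is a matrix over $\mathbb Z\Pi$. For hermitian $W$ we give $H^q(\Pi,W)$ the quotient norm. We also recall that a continuous quasi-isomorphism of Fréchet complexes induces topological isomorphisms in cohomology.

We use the following results.

**Theorem 5** (Mostow [18]). *$\Gamma\cap N$ and $\Gamma\cap R$ are cocompact in $N$ and $R$.*

**Theorem 6** (Sakane [19]). *Invariant forms compute the Dolbeault cohomology of a compact quotient of a nilpotent complex Lie group by a lattice.*

**Theorem 7** (Margulis [16]). *An irreducible lattice in a group $S$ of rank at least two is arithmetic, and its first cohomology vanishes for every finite-dimensional complex representation.*

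**Theorem 8** (Akhiezer [1]). *If $Y$ is compact, then $H^1(Y,\mathcal O)\simeq H^1(\Lambda,\mathbb C)$.*

**Theorem 9** (Kostant [15]). *Let $P=LU$ be parabolic, with $L$ stable under the Cartan involution. The adjoint of the differential of $C^\bullet(\mathfrak u,V_\lambda)$ commutes with $L$. The eigenvalues of the Laplacian have the form $\frac12(|\lambda+\rho|^2-|\lambda''+\rho|^2)$ with $\lambda''$ integral. The cohomology is the sum of the irreducible $L$-modules with highest weights $w(\lambda+\rho)-\rho$, where $w$ runs through a subset of the Weyl group depending only on $P$.*

**Theorem 10** (Andreotti–Grauert [2]). *Let $r\ge0$ be a smooth exhaustion of a complex manifold $X$. Suppose that on $\{r>0\}$ we have $dr\ne0$ and the Levi form has at least $q_0$ negative eigenvalues on $\ker\partial r$. Let $\mathcal E$ be a holomorphic vector bundle, $q<q_0$ and $c>0$. Then $H^q(X,\mathcal E)$ is finite-dimensional and restricts isomorphically to $\{r<c\}$.*

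**Theorem 11** (Hamilton [9]). *Let $\Omega\Subset X$ have smooth boundary whose Levi form has at least two negative eigenvalues everywhere. Suppose that $H^1(\overline\Omega,\mathcal T)=0$, computed with forms smooth up to the boundary. Then every complex structure on $\overline\Omega$ sufficiently $C^\infty$-close to the given one is induced by an embedding $\overline\Omega\to X$ close to the inclusion.*

Suppose that $\Lambda$ is irreducible and neither cocompact nor exceptional. By Theorem 7,
$$S=\prod_{\sigma\in\Phi}\mathbf H_\sigma(\mathbb C),$$
and $\Lambda$ is commensurable with $\mathbf H(\mathcal O_F)$. Here $F$ is a totally imaginary number field, $\Phi$ contains one embedding from each conjugate pair, and $\mathbf H$ is an isotropic, simply-connected, absolutely almost simple $F$-group. The cuspidal subgroups come from the proper $F$-parabolic subgroups.

Let $P=LU$ be maximal cuspidal, with $L$ defined over $F$. Write $L'$ for the commutator group of $L$ and $Z_L$ for its connected centre. By [3], $\Lambda_P=\Lambda\cap P$ has a subgroup of finite index
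$$\Pi=(\Lambda_{L'}\times\Lambda_Z)\ltimes\Lambda_U. \tag{1}$$
Here $\Lambda_{L'}$ is an arithmetic lattice in $L'$, and $\Lambda_Z$ is a free abelian arithmetic subgroup of $Z_L$ which is cocompact in $Z_L\cap\{|\det_P|=1\}$. For exceptional $\Lambda$ we have (1) with $\Pi=\Lambda_U\simeq\mathbb Z^2$.

**Lemma 1.** *Let $\Lambda$ be irreducible and not cocompact.*

1. *$q(\Lambda)=1$ iff $\Lambda$ is exceptional. Exceptional lattices are of CM type.*
2. *In the arithmetic case $\Lambda$ is of CM type iff $N_\Phi=\prod_{\sigma\in\Phi}\sigma$ has finite image on $\mathcal O_F^*$. In particular the condition does not depend on $P$.*
3. *If $\Lambda$ is not of CM type, then neither is any factor of $\Lambda_{L'}$.*

*Proof.* We have $\dim U=\dim S/P$, and $P$ projects to a proper subgroup of every simple factor of $S$. This and (1) give the first assertion.

The character $\det_P$ is the composite of $N_\Phi$ with a non-trivial $F$-character of $P$. The latter maps an arithmetic subgroup onto a group commensurable with $\mathcal O_F^*$. This gives the second assertion.

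A non-cocompact factor of $\Lambda_{L'}$ is defined over an extension $F'$ of $F$, with $\Phi'$ the set of extensions of elements of $\Phi$. Since $N_{\Phi'}=N_\Phi\circ N_{F'/F}$, the third assertion follows. □

By the Artin–Weil lemma, the second condition says that $\Phi$ is induced from a CM type of a CM subfield. This explains the name and will not be used.

## 3. Reduction to the semisimple case

**Proposition 1.** *There are topological isomorphisms*
$$H^q(X,\mathcal O)\simeq\bigoplus_{\chi,j}H^{q-j}(Y,\mathcal O(E^j_\chi)),\qquad H^q(Y,\mathcal O(E))\simeq H^q(\Lambda,\mathcal O(S)\otimes E).$$
*Here $E$ is any coefficient module and $\mathcal O(E)$ is the associated flat bundle.*

*Proof.* The Dolbeault complex of $X$ is $C^\bullet(\bar{\mathfrak g},C^\infty(X))$. The map $X\to X_N=\Gamma N\backslash G$ is a bundle with compact nilmanifold fibres. Theorem 6 and Hodge theory with parameters show that
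$$H^*(\bar{\mathfrak n},C^\infty(X_N))\to H^*(\bar{\mathfrak n},C^\infty(X))$$
is bijective locally over $X_N$. By a partition of unity it is bijective. The Hochschild–Serre spectral sequence now allows us to replace $C^\infty(X)$ by $C^\infty(X_N)$.

We have $G/N=S\times A$ with a vector group $A$. The quotient of $A$ by the image of $\Gamma\cap R$ is a compact torus acting on $X_N$. Its characters are the $\bar\chi/\chi$, where $\chi=e^\alpha$ is as in the introduction. Expand functions in Fourier series. On the component belonging to $\chi$, an element $\bar Z\in\bar{\mathfrak r}$ acts by the scalar $\overline{\alpha(Z)}$.

Choose $Z=Z_\alpha$ in a fixed bounded set with $\alpha(Z)=|\alpha|$. On this component the Lie derivative $\bar\partial\iota_{\bar Z}+\iota_{\bar Z}\bar\partial$ is $|\alpha|$ plus a bounded constant matrix. For large $|\alpha|$ its inverse gives a contracting homotopy, uniformly bounded in $\alpha$. So we may discard all but finitely many $\chi$ simultaneously. The same homotopy shows that $H^*(\mathfrak r,\mathbb C_\chi)=0$ for the discarded ones.

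A function in the component of $\chi$ has the form $(\bar\chi/\chi)f$, where $f\in C^\infty(S)$ satisfies $f(\gamma s)=(\chi/\bar\chi)(\gamma)f(s)$. Let $\mathcal F_\chi$ be the space of these $f$. The corresponding summand is the total complex of
$$C^\bullet\big(\bar{\mathfrak s},\ \mathcal F_\chi\otimes\overline{C^\bullet(\mathfrak r,\mathbb C_\chi)}\big).$$
By complete reducibility the finite-dimensional complex of $S$-modules $C^\bullet(\mathfrak r,\mathbb C_\chi)$ is homotopy equivalent to its cohomology. For an antiholomorphic module $E_0$, the substitution $f(s)\mapsto s\cdot f(s)$ identifies $C^\bullet(\bar{\mathfrak s},\mathcal F_\chi\otimes E_0)$ with the Dolbeault complex of the flat bundle given by $E_0\otimes(\chi/\bar\chi)$. This proves the first isomorphism.

The second follows from the double complex $C^\bullet(\Lambda,A^{0,\bullet}(S)\otimes E)$, since $S$ is Stein and $\Lambda$ acts properly. □

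## 4. The geometry of the cusps

Let $\Lambda$ be irreducible and not cocompact, and put $M=\Lambda\backslash D$. For a maximal cuspidal $P$ choose a generator $v_P$ of $\bigwedge^{\dim U}\mathfrak u$ and set
$$h_P(sK)=-\log\|\mathrm{Ad}(s^{-1})v_P\|.$$
Since $|\det_P|=1$ on $\Lambda_P$, we can arrange that $h_{\gamma P\gamma^{-1}}(\gamma x)=h_P(x)$ for $\gamma\in\Lambda$.

Let $\mathfrak a\subset\mathfrak h$ be the Lie algebra of a maximal $\mathbb Q$-split torus, or $\mathfrak a=\mathfrak h$ in the exceptional case. Take its closed chamber $\mathfrak a^+$ inside the dominant chamber of $\mathfrak h$. A minimal cuspidal $B$ lies in one maximal cuspidal $P_\alpha(B)$ for each simple root $\alpha$ of $\mathfrak a$.

We normalize the horospherical coordinate $H_B:D\to\mathfrak a$ by $\langle\varpi_\alpha,H_B\rangle=h_{P_\alpha(B)}$, where the $\varpi_\alpha$ are the appropriate positive multiples of the fundamental weights. It is a Riemannian submersion with bounded Hessian. The gradient of $\langle\xi,H_B\rangle$ is everywhere an $S$-translate of $\xi\in i\mathfrak k$. Accordingly we regard gradients of functions of $H_B$ as elements of $\mathfrak a$.

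**Theorem 12** (Reduction theory [3, §§12–15], [7]; cf. [11]). *There are finitely many $\Lambda$-classes of cuspidal subgroups. There are also constants $t_0,t_1$ with the following properties, where $x$ is called $B$-reduced if $\alpha(H_B(x))>-t_0$ for all $\alpha$.*

1. *Every point is $B$-reduced for some $B$.*
2. *If $x$ is reduced for $B$ and $B'$ and $\alpha(H_B(x))>t_1$, then $P_\alpha(B)=P_\alpha(B')$.*
3. *For each $t$, the points which are reduced for some $B$ with $|H_B(x)|\le t$ form a relatively compact subset of $M$.*

Fix $H_0\in\mathfrak a$ with $\alpha(H_0)>t_1+|\alpha|$ for all $\alpha$. Let $p(H)$ be the point of $\mathfrak a^+$ nearest to $H-H_0$. Let $m\geq0$ be a smooth function of integral one supported in the unit ball of $\mathfrak a$. For a Lipschitz function $f$ on $\mathfrak a^+$ and a $B$-reduced point $x$ put
$$\mu(x)=p(H_B(x)),\qquad [f](x)=\big((f\circ p)*m\big)(H_B(x)).$$
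The map $\mu$ is a version of the Harder–Narasimhan polygon.

**Lemma 2.**

1. *These values do not depend on $B$. The map $\mu:M\to\mathfrak a^+$ is continuous and proper, and $[f]$ is smooth with bounded Hessian.*
2. *If $f$ is positively homogeneous of degree one with Lipschitz constant $C$, then*
$$|[f]-f(\mu)|\le C,\qquad|\nabla[f]|\le C,\qquad|\langle\nabla[f],\mu\rangle-f(\mu)|\le2C.$$
3. *Each component of $\{\alpha(\mu)>0\}\subset M$ lifts to $\Lambda_P\backslash D$ for some maximal cuspidal $P$.*

*Proof.* The projection is characterized by
$$H-H_0=p(H)-\sum c_\beta\beta,\qquad c_\beta\ge0,\qquad c_\beta\,\beta(p(H))=0.$$
If $c_\alpha=0$, then $\alpha(H-H_0)\ge\alpha(p(H))\geq0$, because distinct simple roots have non-positive inner product. So on $\{\alpha<\alpha(H_0)\}$ we have $c_\alpha>0$, and $p$ is constant in the direction $\alpha$. The same holds for $(f\circ p)*m$ near $\{\alpha\le t_1\}$.

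Let $x$ be reduced for $B$ and $B'$, and let $I=\{\alpha:P_\alpha(B)\neq P_\alpha(B')\}$. The segment from $H_B(x)$ to $H_{B'}(x)$ is parallel to the span of $I$, and on it $\alpha\le t_1$ for all $\alpha\in I$. Thus the values do not depend on $B$. Being reduced is an open condition, and $|H_B(x)|\le|\mu(x)|+\mathrm{const}$ at reduced points. This proves (1).

We have $p(H+s\,p(H))=(1+s)p(H)$ for $s\ge0$. Hence $\langle\nabla(f\circ p),p\rangle=f\circ p$ almost everywhere. Since $p$ is $1$-Lipschitz, convolution gives (2).

If $\alpha(\mu(x))>0$, then $c_\alpha=0$ and so $\alpha(H_B(x))>t_1$. Therefore $P_\alpha(B)$ is an equivariant, locally constant function of such $x\in D$. This gives (3). □

We write $r=[\,|\cdot|\,]$. For a general $\Gamma$, let $r$ denote the pull-back to $X$ of the sum of these functions over the non-cocompact factors. Put $X_c=\{r<c\}$.

**Proposition 2.** *The function $r$ on $X$ satisfies the hypotheses of Theorem 10 with $q_0=\min q(\Lambda_i)$.*

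*Proof.* The map $X\to\prod\Lambda_i\backslash S_i$ is a proper holomorphic submersion, so it suffices to treat one factor. Where $p\ne0$, the gradient of $|p|$ is $p/|p|\in\mathfrak a^+$. Thus at a point with $r>0$ we have $\nabla r=\sum c_\beta\varpi_\beta$, with all $c_\beta\ge0$ and some $c_\alpha>0$.

Since $S=BK$, left translation by $B$ and right translation by $K$ reduce the computation to $1\in S$. Let $P=P_\alpha(B)$, and let $\mathfrak u^-$ be the image of $\mathfrak u$ under the Cartan involution. It is a complex subspace of $\mathfrak u+\mathfrak k$, so $dH_B$ vanishes on it. Hence on $\mathfrak u^-$ the Levi form of $r$ equals that of $\sum c_\beta h_{P_\beta(B)}$.

Every $-h_{P_\beta(B)}$ is plurisubharmonic on $S$. The Levi form of $-h_P$ is the pull-back of the Fubini–Study form under $s\mapsto[\mathrm{Ad}(s^{-1})v_P]$, and the differential of this map is injective on $\mathfrak u^-$. So the Levi form of $r$ is negative definite on $\mathfrak u^-\subset\ker\partial r$. □

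## 5. Small divisors

The aim of this section is the following estimate.

**Theorem 13.** *Let $\Lambda$ be a lattice in $S$, $E$ a coefficient module and $q\geq 1$. There is a constant $C$ such that for all $\lambda$ the non-zero singular values of*
$$\delta:C^{q-1}(\Lambda,V_\lambda\otimes E)\to C^q(\Lambda,V_\lambda\otimes E)$$
*are at least $e^{-C(1+|\lambda|)}$.*

### 5.1. Tame sequences

Fix numbers $\ell_n\ge1$. A sequence of vectors or operators is *tame* if its norms are $O(e^{C\ell_n})$ for some $C$. Let $W_n$ be finite-dimensional hermitian $\Pi$-modules on which every element of $\Pi$ acts by a tame sequence. The tame sequences of vectors form a $\Pi$-module $\mathcal W$. We call $(W_n)$ *strict* if
$$H^q(\Pi,\mathcal W)\to\prod_nH^q(\Pi,W_n)$$
is injective for all $q$. Testing on singular vectors shows that this holds iff, in each degree, the reciprocals of the least non-zero singular values of $\delta$ are tame. So Theorem 13 says that $(V_{\lambda_n}\otimes E)$ is strict whenever $|\lambda_n|=O(\ell_n)$. Changing $K$ alters the norms only by tame factors.

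**Lemma 3.** *Strictness passes from a subgroup of finite index to the whole group. It is preserved by finite direct sums and by external tensor products. A sequence of characters of $\mathbb Z^k$ is strict if their values on a basis are monomials of degree $O(\ell_n)$ in a fixed finite set of non-zero algebraic numbers.*

*Proof.* Restriction to a subgroup of finite index is injective. The Laplacian of a tensor product of complexes is the sum of the two Laplacians. For a character with values $\theta_1,\dots,\theta_k$ on a basis, the Laplacian of the Koszul complex is the scalar $\sum|\theta_i-1|^2$. By Liouville's inequality each non-zero $|\theta_i-1|$ is at least $e^{-O(\ell_n)}$. □

In 5.2 and 5.3, $\Lambda$ is irreducible and torsion-free and $W_n=V_{\lambda_n}\otimes E$ with $|\lambda_n|=O(\ell_n)$. We assume $\psi=1$ unless $\Lambda$ is cocompact or exceptional. By Theorem 7 this can be achieved on a subgroup of finite index.

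A sequence of smooth $W_n$-valued forms is called tame if each derivative is tame, uniformly on compact sets. Partitions of unity and the homotopy of the Poincaré lemma preserve tameness. So tame forms give a fine resolution of the local system $\mathcal W$.

### 5.2. Parabolic subgroups

**Lemma 4.** *Let $\Pi$ be as in (1). If $\psi$ is non-trivial on $\Lambda_U$, then $H^*(\Pi,\mathcal W)$ and all $H^*(\Pi,W_n)$ vanish. Otherwise $H^*(\Pi,\mathcal W)$ is, up to shifts of degree, a finite sum of groups $H^*(\Lambda_{L'}\times\Lambda_Z,\mathcal W')$ with*
$$W'_n=(V_{\lambda'_n}\otimes E')\boxtimes\mathbb C_{\xi_n\xi'} .$$
*Here $\lambda'_n$ and $\xi_n$ are the restrictions of $w(\lambda_n+\rho)-\rho$ to $L'$ and $Z_L$, for a fixed $w$. The module $E'\boxtimes\mathbb C_{\xi'}$ is an irreducible constituent of $H^*(\bar{\mathfrak u},E_0)$. The same decomposition holds for each $H^*(\Pi,W_n)$, compatibly with evaluation at $n$.*

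*Proof.* The group $\Pi$ acts on $U$ by affine automorphisms. Tame forms on $U$ give a resolution of $\mathcal W$ by $\Lambda_U$-acyclic $\Pi$-modules. So $H^*(\Pi,\mathcal W)$ is the hypercohomology of $\Lambda_{L'}\times\Lambda_Z$ with values in the complex of tame sequences in
$$C^\bullet(\mathfrak u\oplus\bar{\mathfrak u},\ \mathcal F\otimes V_{\lambda_n}\otimes E_0).$$
Here $\mathcal F$ is the space of smooth sections of the flat line bundle on $\Lambda_U\backslash U$ given by $\psi$.

If $\psi$ is trivial on $\Lambda_U$, write $\mathcal F=\mathbb C\oplus\mathcal F_0$, where $\mathcal F_0$ consists of the functions of mean zero. Otherwise $\Lambda_U\backslash U$ is an elliptic curve, and we put $\mathcal F_0=\mathcal F$. In both cases $C^\bullet(\bar{\mathfrak u},\mathcal F_0\otimes E_0)$ is acyclic, as one sees by filtering $E_0$ with trivial quotients. The first case uses Theorem 6. The second uses the vanishing of the cohomology of a non-trivial line bundle of degree zero.

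The Green operator gives a contraction of this complex which is bounded in Sobolev norms. Since $V_{\lambda_n}$ is holomorphic, $\bar{\mathfrak u}$ acts trivially on it. The contraction therefore does not depend on $n$ and preserves tameness. So the part belonging to $\mathcal F_0$ is acyclic.

What remains, if anything, is the complex of tame sequences in $C^\bullet(\mathfrak u,V_{\lambda_n})\otimes C^\bullet(\bar{\mathfrak u},E_0)$. We may choose $K$ adapted to $L$. The eigenvalues in Theorem 9 are rational with bounded denominators, and the differential has norm $O(\ell_n)$. Hence this complex is $L$-equivariantly and tamely homotopy equivalent to its cohomology, which Theorem 9 describes. All steps apply equally to a single $W_n$. □

### 5.3. Restriction to the cusps

**Proposition 3.** *Let $\ell_n=|\lambda_n|\to\infty$, and let $c_n\in C^q(\Lambda,W_n)$ be cocycles of norm one. Suppose that the class of $(c_n)$ in $H^q(\Lambda,\mathcal W)$ restricts to zero on $\Lambda_P$ for every maximal cuspidal $P$. Then along a subsequence there are tame cochains $b_n$ with $\|c_n-\delta b_n\|\le\frac12$.*

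*Proof.* Passing to a subsequence, we assume that $-\lambda_n/\ell_n$ converges to a Weyl conjugate of a dominant unit vector $\nu\in\mathfrak h$.

Choose an equivariant chain map from the free resolution to the smooth singular chains of $D$. Integration gives a chain map $I$ from forms on $M$ to cochains, which induces the de Rham isomorphism for $\mathcal W$. In degrees $q-1$ and $q$ it involves only a compact set $M_0$, and
$$\|I\omega\|\le e^{O(\ell_n)}\sup_{M_0}|\omega|.$$
Represent the class of $(c_n)$ by tame closed forms $\omega_n$. Then $c_n-I\omega_n$ is the coboundary of a tame sequence.

If $M$ is compact, take $\varphi=0$ and $\kappa=1$ below and continue with Claim 2. Otherwise fix a small $\epsilon>0$ and put
$$M_\nu=\{\,|\mu|\ge1,\ \langle\mu,\nu\rangle\ge(1-5\epsilon)|\mu|\,\}.$$
On this closed set, which may be empty, the directions $\mu/|\mu|$ form a set of diameter $O(\sqrt\epsilon)$. So for small $\epsilon$ there is a simple root $\alpha$ with $M_\nu\subset\{\alpha(\mu)>0\}$. By Lemma 2(3) and the hypothesis, $(\omega_n)$ has a tame primitive on this open set. Cutting off the primitive and subtracting its differential, we may assume that $\omega_n=0$ on $M_\nu$.

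Put
$$g=\big[(1-4\epsilon)|\cdot|-\langle\cdot,\nu\rangle\big].$$
Choose $a\ge6+4/\epsilon$ so large that $g<a$ on a compact neighbourhood $M_1$ of $M_0$. Choose a smooth non-decreasing function $\beta$ with $\beta=0$ on $(-\infty,a]$ and $\beta=1$ on $[a+1,\infty)$. For a parameter $T>0$ define the weight
$$\varphi=(1-\epsilon)r+T\beta(g)\ \ge 0.$$
Its gradient and Hessian are bounded.

**Claim 1.** *At every point, $\xi=\nabla\varphi$ has distance at least $\epsilon$ from the Weyl orbit of $\nu$.*

*Proof.* Where $g\le a$ we have $|\xi|\le1-\epsilon$. Where $g>a$, Lemma 2(2) gives
$$\langle\nu,\mu\rangle\le(1-4\epsilon)|\mu|,\qquad|\mu|\ge2/\epsilon,\qquad\langle\nabla g,\mu\rangle\ge0 .$$
It follows that $\langle\xi,\mu\rangle\ge(1-\epsilon)(|\mu|-2)\ge(1-2\epsilon)|\mu|$. As $\mu$ and $\nu$ are dominant, $\langle w\nu,\mu\rangle\le\langle\nu,\mu\rangle$ for every $w$. Hence $\langle\xi-w\nu,\mu\rangle\ge2\epsilon|\mu|$. □

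Give the bundle $W_n$ the metric induced by the $K$-invariant one. Let $d^*$ be the adjoint of $d$ for the norm $\|\omega\|_\varphi=\|e^{-\ell_n\varphi}\omega\|_{L^2}$.

**Claim 2.** *For fixed $T$ and large $n$ we have $\Box=dd^*+d^*d\ge1$.*

*Proof.* Let $X_j$ be an orthonormal basis of $i\mathfrak k$ with dual forms $e^j$, and let $\rho_n$ be the representation of the real Lie algebra $\mathfrak s$ on $W_n$. After conjugation by $e^{\ell_n\varphi}$ the operator $d$ becomes
$$d^\nabla+\sum e^j\wedge a_j,\qquad a_j=\rho_n(X_j)+\ell_nX_j\varphi .$$
Here $\nabla$ is the canonical metric connection and the $a_j$ are hermitian. The first order cross terms in $\Box$ cancel, and $\sum e^j\otimes\rho_n(X_j)$ is parallel. Therefore, as in [17],
$$\Box=(d^\nabla d^{\nabla*}+d^{\nabla*}d^\nabla)+\sum a_j^2+O(\ell_n).$$
The error is of order zero. It consists of terms in $[a_j,a_k]=\rho_n([X_j,X_k])$ and in $\ell_n\operatorname{Hess}\varphi$. Omitting the action on $E_0$ changes $\sum a_j^2$ by another $O(\ell_n)$.

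On the holomorphic module $V_{\lambda_n}$ the operator $\sum\rho_n(X_j)^2$ is the Casimir operator, so it is at least $|\lambda_n|^2$. The least eigenvalue of $\xi$ on this module is $\min_w\langle w\lambda_n,\xi\rangle$. Thus for large $n$
$$\sum a_j^2\ \ge\ \min_w|w\lambda_n+\ell_n\xi|^2-O(\ell_n)\ \ge\ \tfrac14\epsilon^2\ell_n^2-O(\ell_n),$$
by Claim 1. (For compact $M$ we have $\xi=0$, and the minimum is $\ell_n^2$.) This proves the inequality on compactly supported forms. That suffices, because $M$ is complete. □

Outside $M_\nu$ we have $g\ge\epsilon|\mu|-2$ wherever $|\mu|\ge1$. So there is a compactly supported function $\kappa$, equal to $1$ on $M_1$ and independent of $T$, such that $\varphi\geq T$ on the support of $d\kappa\wedge\omega_n$. For a constant $C_1$ independent of $T$ it follows that
$$\|\kappa\omega_n\|_\varphi\le e^{C_1\ell_n},\qquad\|d\kappa\wedge\omega_n\|_\varphi\le e^{(C_1-T)\ell_n}.$$
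By Claim 2,
$$\kappa\omega_n=d\eta_n+\zeta_n,\qquad\eta_n=d^*\Box^{-1}(\kappa\omega_n),\qquad\zeta_n=d^*\Box^{-1}(d\kappa\wedge\omega_n),$$
and $d^*\Box^{-1}$ has norm at most one.

On $M_1$ the weight does not depend on $T$. There $(d+d^*)\zeta_n=0$ and $(d+d^*)\eta_n=\omega_n-\zeta_n$. In local unitary frames $d+d^*$ is a fixed elliptic operator tensored with the identity, plus a term of order zero whose derivatives are all $O(\ell_n)$. Interior estimates therefore bound the suprema over $M_0$ with a loss polynomial in $\ell_n$. Hence $(I\eta_n)$ is tame, and
$$\|I\zeta_n\|\le e^{(C_2-T)\ell_n}$$
for large $n$, with $C_2$ independent of $T$. Take $T=C_2+1$. Since $I\omega_n=\delta I\eta_n+I\zeta_n$, the proposition follows. □

*Proof of Theorem 13.* We use induction on $\dim S$. By Lemma 3 we may assume that $\Lambda$ and $E$ are as in 5.2. Lemmas 3 and 4 and the induction hypothesis for $L'$ show that $(W_n)$ is strict for every $\Lambda_P$. Here we use that algebraic characters of $Z_L$ and their conjugates take algebraic values on $\Lambda_Z$.

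If the theorem fails, there are weights with $\ell_n=|\lambda_n|\to\infty$ and coboundaries $c_n$ of norm one with $\|\delta^*c_n\|\le e^{-n\ell_n}$. By strictness for $\Lambda_P$ they satisfy the hypothesis of Proposition 3. Along a subsequence we obtain
$$1=\langle c_n,c_n\rangle\le\|\delta^*c_n\|\,\|b_n\|+\tfrac12\ \longrightarrow\ \tfrac12,$$
a contradiction. □

## 6. Description of $H^q(X,\mathcal O)$

*Proof of Theorem 3.* Expansion in matrix coefficients gives
$$\mathcal O(S)=\widehat\bigoplus V_\lambda\otimes V_\lambda^*.$$
Indeed, fix a regular $H\in\mathfrak h$. Up to factors polynomial in $|\lambda|$, the supremum on $K\exp(tH)K$ of a unit vector of $V_\lambda\otimes V_\lambda^*$ lies between $e^{ct|\lambda|}$ and $e^{Ct|\lambda|}$, with $c>0$. The isotypic projections enlarge this supremum at most polynomially.

The group $\Lambda$ acts on the first tensor factor. By Theorem 13, a cochain with values in $\mathcal O(S)\otimes E$ is a coboundary as soon as all its components are. Thus the coboundaries form a closed subspace, and
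$$H^q(Y,\mathcal O(E))\simeq\widehat\bigoplus_\lambda H^q(\Lambda,V_\lambda\otimes E)\otimes V_\lambda^* . \tag{2}$$
Now apply Proposition 1. □

**Proposition 4.** *If $\Lambda$ has no factor of CM type, then $H^*(\Lambda,V_\lambda\otimes E)=0$ for all but finitely many $\lambda$.*

*Proof.* We use induction on $\dim S$. By restriction and the Künneth formula we may assume that $\Lambda$ and $E$ are as in 5.2. Let $P$ be maximal cuspidal.

We first show that an algebraic character $\xi$ of $Z_L$ which is trivial on $\Lambda_Z$ is trivial. By cocompactness $|\xi|=|\det_P|^t$ for some real $t$. An algebraic character of a complex torus is determined by its modulus. So if $t\ne0$, a non-zero power of $\det_P$ equals a power of $\xi$ on $Z_L$. Then $\Lambda$ would be of CM type.

A summand in Lemma 4 has non-zero cohomology only if $H^*(\Lambda_{L'},V_{\lambda'}\otimes E')\ne0$ and $\xi\xi'=1$ on $\Lambda_Z$. By Lemma 1(3) and induction, the first condition leaves finitely many $\lambda'$. The second determines $\xi$ from $\xi'$. Together with $w$, the pair $(\lambda',\xi)$ determines $\lambda$. Hence for large $|\lambda|$ we have $H^*(\Lambda_P,V_\lambda\otimes E)=0$ for all $P$.

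If the proposition fails, choose $|\lambda_n|\to\infty$ and cocycles $c_n$ of a fixed degree and of norm one with $\delta^*c_n=0$. Strictness for $\Lambda_P$ and Proposition 3 give the same contradiction as before. □

**Proposition 5.** *If $\Lambda$ is irreducible of CM type and $q=q(\Lambda)$, then $H^q(\Lambda,V_\lambda)\ne0$ for infinitely many $\lambda$.*

*Proof.* Take a maximal cuspidal $P=LU$ with $\dim U=q$. Choose $L$ stable under the Cartan involution, and normalize $\|v_P\|=1$. Let $k+1$ be a multiple of the order of $\det_P(\Lambda_P)$. Let $V^*$ be the irreducible module generated by $v^*=v_P^{\otimes k}$, and let $v\in V$ be the dual lowest weight vector.

Write the points of $D$ as $ulK$, and let $du$ be an invariant holomorphic volume form on $U$. The $V$-valued form
$$\omega_P=(u\cdot v)\,du$$
is closed. It is $P$-equivariant up to the character $\det_P^{k+1}$, hence $\Lambda_P$-equivariant. Its norm is a constant times $e^{(k+1)h_P}$. Let $\omega_{P'}$ denote its translates, indexed by the $\Lambda$-conjugates $P'$ of $P$.

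We need two facts.

- The series $\sum e^{(k+1)h_{P'}}$ converges locally uniformly for large $k$.
- For a suitable $l\in L$ we have $h_{P'}<h_P$ on $UlK$ for all $P'\ne P$.

For exceptional $\Lambda$ these are the convergence of the classical Eisenstein series and the existence of disjoint horoballs. In the arithmetic case let $z_P$ be a rational generator of the real line $\bigwedge^{2q}_{\mathbb R}\mathfrak u$. Its $\Lambda$-translates $z_{P'}$ lie in a lattice, and $\|\mathrm{Ad}(s^{-1})z_{P'}\|$ is a fixed multiple of $e^{-2h_{P'}(sK)}$. This gives the first fact. For $P'\neq P$ the distance from $z_{P'}$ to $\mathbb Rz_P$ is bounded below, and $\mathbb Rz_P$ is the top weight space of the split component of $P$. Since $U/\Lambda_U$ is compact, an element $l$ far out in the split component gives the second fact.

By homogeneity, the derivatives of $\omega_{P'}$ satisfy bounds of the same form as $\omega_{P'}$. So $\omega=\sum\omega_{P'}$ is a smooth closed $\Lambda$-equivariant form for large $k$.

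Pair $\omega$ with the closed $U$-equivariant form $v^*\,\overline{du}$ and integrate over the compact cycle $\Lambda_U\backslash UlK$. The result depends only on the class of $\omega$. The term $\omega_P$ contributes $\int\overline{du}\wedge du\ne0$. The other terms together contribute at most
$$C\sup_{UlK}\sum_{P'\ne P}e^{(k+1)(h_{P'}-h_P)},$$
with $C$ independent of $k$. This tends to zero as $k\to\infty$. Hence the class of $\omega$ is non-zero for large $k$. □

*Proof of Theorem 4.* Choose a subgroup $\prod\Lambda_i^0$ of finite index in $\Lambda$. On it a coefficient module is a sum of external tensor products of coefficient modules $E_i$.

If $\Lambda_i$ is not of CM type, Proposition 4 shows that only finitely many $\lambda_i$ give non-zero $H^*(\Lambda_i^0,V_{\lambda_i}\otimes E_i)$. If it is of CM type, the same holds in degrees below $q(\Lambda_i)$, by Proposition 2, Theorem 10 and (2). The Künneth formula and Theorem 3 now give the asserted finiteness.

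For a factor of CM type, the pull-back $H^q(\Lambda_i,V)\to H^q(\Lambda,V)$ is injective, because $\Lambda\cap S_i$ has finite index in $\Lambda_i$. So for $q=q(\Lambda_i)$, Proposition 5 gives infinitely many non-zero summands in Theorem 3 with $\chi=1$ and $j=0$. □

*Proof of Theorem 1.* The first assertion follows from Theorem 4 and Lemma 1(1). Since $E^0_\chi=0$ for $\chi\ne1$, Proposition 1 gives
$$H^1(X,\mathcal O)\simeq H^1(Y,\mathcal O)\oplus\bigoplus_\chi H^0(Y,\mathcal O(E^1_\chi)).$$

By the Borel density theorem, a $\Lambda$-invariant line in $V_\lambda\otimes E_0$ is invariant under $S$, and hence fixed pointwise. So by (2), $H^0(Y,\mathcal O(E_0\otimes\psi))$ equals $E_0^S$ if $\psi=1$ and vanishes otherwise. Moreover $H^1(\mathfrak r,\mathbb C_\chi)^S=H^1(\mathfrak g,\mathbb C_\chi)$. This group vanishes when $\chi$ is non-trivial on $N$, because some element of $\mathfrak n$ then has an invertible Lie derivative. This accounts for the sum over $\chi$.

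Suppose that no factor is exceptional. Then $H^1(\Lambda_i^0,V_{\lambda_i})=0$ for $\lambda_i\ne0$. For non-cocompact factors this is Theorem 7, and for cocompact ones it follows from Theorem 8 and (2). Also $H^0(\Lambda_i^0,V_{\lambda_i})=0$ for $\lambda_i\ne0$. By the Künneth formula only $\lambda=0$ contributes to $H^1(Y,\mathcal O)$, which therefore has dimension $b_1(\Lambda)$. □

*Proof of Corollary 1.* By Theorem 7 we have $b_1(\Lambda)=0$. As $R=N$, only $\chi=1$ contributes. Its contribution is represented by the invariant forms in $\overline{(\mathfrak g/\mathfrak g')^*}$. These are the pull-backs of the invariant $(0,1)$-forms on $G/G'\Gamma$, which is a compact torus by [21, Corollary 3 and Proposition 5]. □

## 7. Small deformations

Since $r$ has no positive critical value, $X_c$ is a deformation retract of $X$ for $c>0$. For $c>1$ there is also a diffeomorphism $X\to X_c$ which is the identity on $X_{c-1}$. For compact $X$ we have $r=0$ and $X_c=X$.

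Let $x$ be near a point of $\partial X_c$. By Proposition 2 and the Levi polynomial, there is a small holomorphic disc $\Delta_x$, centred at $x$ and depending smoothly on $x$, with
$$r(\Delta_x(z))\le r(x)-\epsilon|z|^2. \tag{3}$$

**Remark 1.** For non-compact $X$, the diffeomorphisms $X\to X_c$ give complex structures on $X$ which converge to $J$. None of them is isomorphic to $J$. Indeed, holomorphic functions on $X_c$ are constant by (3) and the maximum principle. So its holomorphic vector fields are those of $\mathfrak g$, and they are not all complete.

*Proof of Theorem 2.* Conditions (2) and (3) are equivalent because $\mathcal T$ is trivial.

*(4) implies (3).* If $b_1(\Gamma)=0$, then $b_1(\Lambda)=0$. Also $G=G'$, since a non-zero homomorphism $G\to\mathbb C$ cannot vanish on a lattice. Now apply Theorem 1.

*(3) implies (1).* By Theorem 1 no factor is exceptional, so $q_0\ge2$ in Proposition 2. Theorem 10 gives $H^1(X_c,\mathcal O)=0$. Thus a closed $(0,1)$-form which is smooth on $\overline{X_c}$ equals $\bar\partial f$ for some $f\in C^\infty(X_c)$. The Cauchy–Pompeiu formula on the discs $\Delta_x$ shows that $f$ is smooth up to the boundary. So $H^1(\overline{X_c},\mathcal T)=0$, and Theorem 11 applies to every $X_c$.

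*(1) implies (4).* We first describe a construction. Let $Z\in\mathfrak g$, and let $c_\gamma\in\mathcal O(G)$ satisfy
$$c_{\gamma\gamma'}(x)=c_\gamma(\gamma'x)+c_{\gamma'}(x),\qquad c_\gamma(x\exp zZ)=c_\gamma(x).$$
A partition of unity gives a smooth function $h$ on $G$ with $h(\gamma x)=h(x)+c_\gamma(x)$. For real $t$ put
$$\Theta_t(x)=x\exp(th(x)Z).$$
This map intertwines the action of $\gamma$ with the biholomorphic map $x\mapsto\gamma x\exp(tc_\gamma(x)Z)$. So for every $c$ and small $t$, the structure $J_t=\Theta_t^*J$ descends to $X_c$, and $J_t\to J$ as $t\to0$.

Transport these structures to $X$ by the diffeomorphisms above, with $c$ large. If $X$ is rigid, we find arbitrarily small $t\neq0$ and a holomorphic open embedding $(X_2,J_t)\to X$ homotopic to the inclusion. Let $\tilde\Omega\subset G$ be the preimage of $X_2$, which is connected. The embedding lifts to a $\Gamma$-equivariant map $\Psi:\tilde\Omega\to G$. The map $w=\Psi^{-1}\cdot\Theta_t$, formed with the group operations of $G$, is $J_t$-holomorphic and satisfies
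$$w(\gamma x)=w(x)\exp(tc_\gamma(x)Z). \tag{4}$$

**Claim 3.** *For small $t$, a $J_t$-holomorphic map $\tilde\Omega\to\mathbb C^m$ with $\Gamma$-invariant norm is constant.*

*Proof.* The Levi form of $\partial X_1$ still has a negative eigenvalue for $J_t$. Discs as in (3) show that the maximum of the norm over $\overline{X_1}$ is attained in the interior. □

Suppose that $b_1(X)>0$. Take $c_\gamma=\tau(\gamma)$ for a non-zero homomorphism $\tau:\Gamma\to\mathbb R$. Choose a holomorphic representation of $G$, an element $Z$ and a vector $v\ne0$ with $Zv=iv$. One can use the adjoint representation if $S\ne1$, and a character otherwise. By (4) the map $w\cdot v$ is multiplied by $e^{it\tau(\gamma)}$ under $\gamma$. By Claim 3 it is constant. This is impossible for small $t\ne0$.

Suppose finally that $\Lambda_1$ is exceptional. Let $\pi:G\to S_1=SL_2(\mathbb C)$ be the projection, and let $y(x)$ be the first column of $\pi(x)$. Let $Z\in\mathfrak s_1$ be the standard upper triangular nilpotent element. Let $V$ be the space of homogeneous polynomials of degree $k$ in $y$. By Proposition 5 there are arbitrarily large $k$ with $H^1(\Lambda_1,V)\ne0$. As $\Gamma$ maps onto $\Lambda_1$, we obtain a cocycle $c_\gamma\in V$ on $\Gamma$ which is not a coboundary in $V$. We use it in the construction.

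By (4) the first column of $\pi(w)$ is $\Gamma$-invariant, hence a constant vector $e$. Therefore $y=\pi(\Psi)e$, and $\pi(w)=w_0\exp(\phi Z)$ with $w_0$ constant. The function $\phi$ is $J_t$-holomorphic and satisfies
$$\phi(\gamma x)=\phi(x)+tc_\gamma(x). \tag{5}$$

Pull back the left-invariant holomorphic vector fields by $\Psi$. They commute with $\Gamma$. Choose a standard triple $H,Z^+,Z^-$ in $\mathfrak s_1$ with $He=e$ and $Z^+e=0$. Put $\mathfrak q=\mathbb CZ^+\oplus\ker d\pi$; this is the kernel of $dy$. The operators $H-k$, $(Z^-)^{k+1}$ and the elements of $\mathfrak q$ annihilate $V$. By (5) and Claim 3 they send $\phi$ to constants.

After adding a constant to $\phi$ we have $H\phi=k\phi$. If $Q\in\mathfrak q$ has $\operatorname{ad}H$-weight $j$, then the constant $Q\phi$ has $H$-weight $k+j$. It therefore vanishes, provided $k$ was chosen large enough. Likewise $(Z^-)^{k+1}\phi$ has weight $-k-2$ and vanishes.

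So $\phi$ is locally a function of $y$. It is homogeneous of degree $k$, and is a polynomial of degree at most $k$ along a line missing the origin. Hence $\phi$ agrees with an element of $V$ on an open set, and then on all of $\tilde\Omega$. By (5), $c_\gamma$ is a coboundary in $V$. This is a contradiction. □

## 8. Examples

1. Let $X=SL_n(\mathbb C)/SL_n(\mathbb Z[i])$ with $n\geq2$. The lattice is of CM type with $q(\Lambda)=n-1$. So $H^q(X,\mathcal O)$ is finite-dimensional for $q<n-1$, and $H^{n-1}(X,\mathcal O)$ is an infinite-dimensional Fréchet space. For $n\ge3$ the manifold is rigid. For $n=2$ it is not rigid, although $b_1(X)=0$. Thus the additional condition in Theorem 2(4) is needed.

2. Let $F=\mathbb Q(\sqrt{1+2i})$, and let $\sigma_1,\sigma_2$ be its two embeddings which fix $i$. Embed $SL_2(\mathcal O_F)$ into $SL_2(\mathbb C)^2$ by $(\sigma_1,\sigma_2)$ and by $(\sigma_1,\bar\sigma_2)$. The quotients $X$ and $X'$ are diffeomorphic and non-compact, and both are rigid. Since $\sigma_1\sigma_2=N_{F/\mathbb Q(i)}$, the first lattice is of CM type, and $\dim H^2(X,\mathcal O)=\infty$.

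   If the second lattice were also of CM type, a power of a fundamental unit would be real under $\sigma_2$. Then $F$ would have a real quadratic subfield and would be Galois over $\mathbb Q$. It is not, because $(1+2i)(1-2i)=5$ is not a square in $\mathbb Q(i)$. So all Dolbeault groups of $X'$ are finite-dimensional. In particular, the topological invariance proved for $H^1$ in [21, Theorem 5] has no analogue for $H^2$ of quotients of finite volume.

## References

1. D. Akhiezer, Group actions on the Dolbeault cohomology of homogeneous manifolds. Math. Z. 226 (1997).
2. A. Andreotti, H. Grauert, Théorèmes de finitude pour la cohomologie des espaces complexes. Bull. Soc. Math. France 90 (1962).
3. A. Borel, *Introduction aux groupes arithmétiques.* Hermann, 1969.
4. A. Borel, Pseudo-concavité et groupes arithmétiques. In *Essays on Topology and Related Topics*, Springer, 1970.
5. A. Borel, J.-P. Serre, Corners and arithmetic groups. Comment. Math. Helv. 48 (1973).
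6. J. Franke, Harmonic analysis in weighted $L_2$-spaces. Ann. Sci. École Norm. Sup. 31 (1998).
7. H. Garland, M. S. Raghunathan, Fundamental domains for lattices in ($\mathbb R$-)rank 1 semisimple Lie groups. Ann. of Math. 92 (1970).
8. É. Ghys, Déformations des structures complexes sur les espaces homogènes de $SL(2,\mathbb C)$. J. Reine Angew. Math. 468 (1995).
9. R. S. Hamilton, Deformation of complex structures on manifolds with boundary. I: The stable case. J. Differential Geom. 12 (1977).
10. G. Harder, Eisenstein cohomology of arithmetic groups. The case $GL_2$. Invent. Math. 89 (1987).
11. T. Hartnick, S. Witzel, Higher finiteness properties of arithmetic approximate lattices: The Rank Theorem for number fields. arXiv:2204.01496.
12. H. Kasuya, de Rham and Dolbeault cohomology of solvmanifolds with local systems. Math. Res. Lett. 21 (2014).
13. H. Kasuya, J. Stelzig, Frölicher spectral sequence and Hodge structures on the cohomology of complex parallelisable manifolds. arXiv:2011.07905.
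14. H. Kazama, $\bar\partial$ cohomology of $(H,C)$-groups. Publ. RIMS 20 (1984).
15. B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem. Ann. of Math. 74 (1961).
16. G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups.* Springer, 1991.
17. Y. Matsushima, S. Murakami, On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds. Ann. of Math. 78 (1963).
18. G. D. Mostow, Arithmetic subgroups of groups with radical. Ann. of Math. 93 (1971).
19. Y. Sakane, On compact complex parallelisable solvmanifolds. Osaka J. Math. 13 (1976).
20. H.-C. Wang, Complex parallisable manifolds. Proc. Amer. Math. Soc. 5 (1954).
21. J. Winkelmann, On rigidity and the Albanese variety for parallelizable manifolds. arXiv:math/9705215.
22. J. Winkelmann, *Complex analytic geometry of complex parallelizable manifolds.* Mém. Soc. Math. France 72–73 (1998).
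23. E. Witten, Supersymmetry and Morse theory. J. Differential Geom. 17 (1982).
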